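\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}

\title{A short proof of the separator theorem for string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Matou\v{s}ek showed that string graphs with $m$ edges have separators of size
$O(\sqrt m\,\log m)$, and the optimal bound $O(\sqrt m\,)$ is now known as well.
The proofs rely on multicommodity flows and metric embeddings. We obtain the
bound $4\sqrt m+2$ by one averaging argument and one parity argument.
\end{abstract}

Throughout, $G=(V,E)$ is a \emph{string graph} with $n$ vertices and $m$ edges.
This means that each $v\in V$ is represented by a continuous arc $\gamma_v$ in
the plane, and two distinct vertices are adjacent exactly when their arcs meet.
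We call $S\subseteq V$ a \emph{separator} if $V\setminus S$ can be split into
two sets, of at most $\frac23n$ vertices each, with no edge between them.

Fox and Pach \cite{FP} found separators of size $O(m^{3/4}\sqrt{\log m})$ and
conjectured that $O(\sqrt m\,)$ is the right order of magnitude. Matou\v{s}ek
\cite{Mat} reached $O(\sqrt m\,\log m)$. He bounds the congestion of
multicommodity flows by a crossing number argument, passes to a metric by linear
programming duality, embeds the metric in the line, extracts a sparse cut, and
iterates. Lee \cite{Lee} published a proof of the conjecture along similar
lines, but an error was later found in its embedding step. Davies,
Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak \cite{DRSW} recently established
the conjecture by supplying a new embedding theorem for the same framework.
Their result covers all graphs with a fixed forbidden induced minor.

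For string graphs there is a direct argument, which needs none of these steps.
The only outside result it uses is the Jordan curve theorem for cycles in a
triangulated sphere.

\begin{theorem}\label{t:main}
A string graph with $m$ edges has a separator of size at most $4\sqrt m+2$.
\end{theorem}

The theorem is obtained by combining Lemmas~\ref{l:levels} and~\ref{l:two}
below. They correspond to the two halves of Lipton and Tarjan's proof of the
planar separator theorem \cite{LT}: cutting along distance levels, and cutting
along two paths from a root. In Lemma~\ref{l:levels}, the distance counts the
strings met on the way, and the levels are chosen by shifting, as in
\cite{Baker}. Lemma~\ref{l:two} takes the place of the fundamental cycle lemma
of \cite{LT}. Its point is that the paths need not form a tree and may cross
each other freely. Its proof is a discrete form of Gromov's filling argument
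\cite{Gromov}, a variant of which was used by Balacheff and Sabourau \cite{BS}
to divide a Riemannian sphere by a short curve (see also \cite{Lio}). Separators
built from neighborhoods of two paths were previously known for unit disk
graphs \cite{YXD,HHZ}.

\heading{Separators made of stars. }
Lemma~\ref{l:two} has a further consequence. De Berg, Jansen, and Lamme
\cite{BJL} showed that a string graph has a separator that is a union of
$O(n^{2/3}\log^{2/3}n)$ stars. Filtser, Karol, Le, and Lehner \cite{FKLL}
improved this to $O(\sqrt{n\log n}\,)$, for every fixed forbidden induced minor,
and they list the conjectured bound $O(\sqrt n\,)$ as open even for string
graphs. We prove that bound for string graphs in the remarks at the end.

\heading{From strings to regions. }
Regard the arcs as lying on the sphere. They are compact, so for some $\delta>0$
any two disjoint arcs $\gamma_u,\gamma_v$ have distance at least $\delta$. Fix a
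(simplicial) triangulation $T$ of the sphere whose triangles have diameter less
than $\delta/2$. The vertices of $T$ will be called \emph{nodes}.

The \emph{region} $R_v$ of a vertex $v\in V$ is the set of corners of all closed
triangles that meet $\gamma_v$. Since $\gamma_v$ is connected, $R_v$ induces a
connected subgraph of $T$. By the choice of $\delta$, we have
$R_u\cap R_v\ne\emptyset$ if and only if $\gamma_u\cap\gamma_v\neq\emptyset$.
From now on we work only with the regions.

Fix an arbitrary node $o$ as the root. For a walk $P$ in $T$, let
\[
M(P):=\{v\in V: R_v\mbox{ contains a node of }P\}.
\]
We identify a component of a graph with its vertex set.

\heading{Cutting along levels. }
First we delete a few vertices so that, as far as any one remaining component is
concerned, the whole sphere is close to the root.

\begin{lemma}\label{l:levels}
For every integer $k\ge1$ there is a set $S_0\subseteq V$ with $|S_0|\le 2m/k$
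and with the following property. For every component $K$ of $G-S_0$ and every
node $x$, there is a walk $P_x$ from $o$ to $x$ with $|M(P_x)\cap K|\le k$.
\end{lemma}

\begin{proof}
For $v\in V$, let $a(v)$ be the minimum of $|M(P^-)|$ over all walks $P$ from
$o$ to a node of $R_v$, where $P^-$ is the (possibly empty) walk $P$ with its
last term omitted. We make two observations.
\begin{enumerate}
\item[(i)] \emph{For every $x\in R_v$, some walk $P$ from $o$ to $x$ has
$|M(P)|\le a(v)+\deg v+1$.} Indeed, take a walk attaining $a(v)$ and continue
to $x$ inside $R_v$. The nodes of $R_v$ lie only in the regions of $v$ and of
its neighbors.
\item[(ii)] \emph{If a walk $P$ starts at $o$ and $M(P)$ intersects a set
$U\subseteq V$, then $|M(P)\cap U|\le |M(P)|-a(u)$ for some $u\in U$.} Indeed,
consider the first node of $P$ that lies in a region $R_u$ with $u\in U$. The
part of $P$ preceding it meets the regions of at least $a(u)$ vertices, and none
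of these vertices is in $U$.
\end{enumerate}

Assign to each $v$ the interval $I_v:=\{a(v),a(v)+1,\ldots,a(v)+\deg v\}$.
If $u$ and $v$ are adjacent, then (i) with $x\in R_u\cap R_v$ and (ii) with
$U=\{u\}$ give $a(u)\le a(v)+\deg v$. The same holds with $u$ and $v$
exchanged, and so $I_u\cap I_v\ne\emptyset$.

There are $k$ partitions of $\mathbb Z$ into blocks of $k$ consecutive integers,
and at most $\deg v$ of them split $I_v$. Since $\sum_v\deg v=2m$, we can fix a
partition for which $S_0:=\{v: I_v\mbox{ is split}\}$ has at most $2m/k$
elements.

Let $K$ be a component of $G-S_0$. Adjacent vertices have intersecting
intervals, so all the $I_v$ with $v\in K$ lie in a single block. If $x\in R_v$
for some $v\in K$, let $P_x$ be the walk from (i). By (ii) with $U=K$, there is
$u\in K$ such that
\[
|M(P_x)\cap K|\le \bigl(a(v)+\deg v\bigr)-a(u)+1\le k,
\]
because $a(v)+\deg v$ and $a(u)$ belong to the same block. For any other node
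$x$, take a shortest path in $T$ from $\bigcup_{v\in K}R_v$ to $x$, say starting
at $y$, and append it to $P_y$. This adds no vertex of $K$ to $M(P_y)$.
\end{proof}

\heading{Cutting along two walks. }
We write $+$ for the symmetric difference of sets. For a walk $P$ in $T$, let
$\overline P$ be the set of edges that it traverses an odd number of times. For
a set $A$ of triangles, let $\partial A$ be the set of edges that lie in exactly
one triangle of $A$. Thus $\partial(A+A')=\partial A+\partial A'$.

We recall that \emph{for every closed walk $C$ there are exactly two sets $A$
with $\partial A=\overline C$, and they are complementary}; we call them the
\emph{sides} of $C$. Indeed, $\overline C$ has even degree at every node, so it
is a sum of cycles, and each cycle is a boundary by the Jordan curve theorem.
Moreover, $\partial A=\partial A'$ if and only if $A+A'$ has empty boundary,
that is, contains no triangle or all of them.

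\begin{lemma}\label{l:two}
Let $K\subseteq V$, and for every node $x$ let $P_x$ be an arbitrary walk from
$o$ to $x$. Then $T$ has an edge $xy$ such that every component of
$G[K\setminus(M(P_x)\cup M(P_y))]$ has at most $\frac23n$ vertices.
\end{lemma}

\begin{proof}
Suppose that for every edge $e=xy$ of $T$, this graph has a component $K_e$ with
$|K_e|>\frac23n$. Let $C_e$ be the closed walk that follows $P_x$, then $e$, and
then $P_y$ backwards. The set $X_e:=\bigcup_{v\in K_e}R_v$ is connected in $T$
and contains no node of $C_e$. Hence all triangles with a corner in $X_e$ belong
to the same side of $C_e$: this is clear for the triangles around a single node
of $X_e$, and two adjacent nodes have a triangle in common. Let $A_e$ be the
\emph{other} side.

We claim that for every triangle $t$, with edges $e,f,g$,
\begin{equation}\label{e:tri}
A_e+A_f+A_g=\{t\}.
\end{equation}
The left-hand side has boundary
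$\overline{C_e}+\overline{C_f}+\overline{C_g}=\{e,f,g\}$, since the walk to each
corner of $t$ is counted twice. So it is either $\{t\}$ or the complement of
$\{t\}$. Now $K_e$, $K_f$, and $K_g$ each miss fewer than $\frac13n$ vertices,
and thus they have a common vertex $v$. Let $t'$ be a triangle with a corner in
$R_v$. Then $t'$ belongs to none of $A_e,A_f,A_g$. Also $t'\ne t$, because $R_v$
avoids $C_e$, $C_f$, and $C_g$, and hence all corners of $t$. This rules out the
complement of $\{t\}$ and proves (\ref{e:tri}).

Add up (\ref{e:tri}) over all triangles $t$. Every edge lies in exactly two
triangles, so on the left we get the empty set. On the right we get the set of
all triangles, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $S_0$ from Lemma~\ref{l:levels} with $k:=\lfloor\sqrt m\rfloor+1$. We may
assume $S_0\ne V$. Let $K$ be a largest component of $G-S_0$; every other
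component has at most $\frac12n$ vertices. Apply Lemma~\ref{l:two} to $K$ and
the walks provided by Lemma~\ref{l:levels}, and for the resulting edge $xy$ put
\[
S:=S_0\cup\bigl(M(P_x)\cap K\bigr)\cup\bigl(M(P_y)\cap K\bigr).
\]
Then $|S|\le 2m/k+2k\le4\sqrt m+2$, and no component of $G-S$ has more than
$\frac23n$ vertices. Finally, collect these components in order of decreasing
size, until at least $\frac13n$ vertices are collected or no component is left.
The collected part and the rest of $V\setminus S$ have at most $\frac23n$
vertices each, so $S$ is a separator.
\end{proof}

\heading{Remarks. }
The proof applies unchanged to the weighted setting of \cite{FP}, in which the
vertices carry nonnegative weights and each of the two parts may have at most
$\frac23$ of the total weight. One only has to measure components by weight in
Lemma~\ref{l:two} and in the last proof.

To get a separator made of $O(\sqrt n\,)$ stars, we replace
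Lemma~\ref{l:levels} by breadth-first search in $G$. Passing to a largest
component, we may assume that $G$ is connected. Fix $r\in V$, choose $o\in R_r$,
and divide $V$ into levels by the distance from $r$. Deleting every $k$th level,
with a suitable offset, removes at most $n/k$ vertices, and a largest remaining
component $K$ (if there is one) lies within $k-1$ consecutive levels. For
$x\in R_v$ with $v\in K$, let $P_x$ run inside the union of the regions of a
shortest path from $r$ to $v$ in $G$. Every vertex of $M(P_x)$ lies on this path
or has a neighbor on it, and at most $k+1$ vertices of the path lie in $K$ or
have a neighbor in $K$. Thus $M(P_x)\cap K$ is covered by at most $k+1$ stars.
The other nodes are treated as at the end of the proof of
Lemma~\ref{l:levels}. Since a superset of a separator is a separator,
Lemma~\ref{l:two} now gives a separator that is a union of at most $n/k+2(k+1)$
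stars (a single vertex counts as a star), and we take $k=\lceil\sqrt n\,\rceil$.

\end{document}
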